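\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\Fo}{\mathcal F^{\mathrm{out}}}
\newcommand{\Fi}{\mathcal F^{\mathrm{in}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\overline B}
\DeclareMathOperator{\Capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

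\title{Exact Hausdorff and packing measures of\\ loop-soup clusters in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Brownian loop soup in $\R^3$ at any intensity for which the
one-arm exponent $\xi$ is positive. Gao recently proved that every cluster then
has Hausdorff dimension $3-\xi$. We find the exact gauge: almost surely, every
cluster has positive and finite Hausdorff measure for the function
$r^{3-\xi}(\log\log\frac1r)^{\xi}$. The exact packing gauge is
$r^{3-\xi}(\log\log\frac1r)^{\xi-2}$. Moreover, on every cluster the Hausdorff
measure, the packing measure and the Minkowski content are the same measure, up
to deterministic factors.

The key step is a one-arm bound conditional on the number of Brownian strands
entering a ball. It leads to upper and lower tail estimates for the volume of
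clusters, and these produce the two logarithmic exponents.
\end{abstract}

\tableofcontents

\section{Introduction}

The Brownian loop soup of Lawler and Werner~\cite{LW04} is a scale-invariant
Poisson process of loops. In the plane, its clusters can be studied through
conformal loop ensembles~\cite{SW12}. No such description is available in $\R^3$,
where the basic theory is recent. Jego and Lupu~\cite{JL26} established the phase
transition, and they and Cai and Ding~\cite{CD25} proved that a one-arm exponent
$\xi$ exists. Gao~\cite{Gao26} then estimated the one-arm probability up to
constants and deduced that the clusters have Hausdorff dimension $3-\xi$.

In this paper, we pass from the dimension to the measure. Our main result
(Theorem~\ref{thm:H}) gives the exact Hausdorff gauge of every cluster, on the
whole range of intensities covered by Gao's theorem. We also determine the exact
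packing gauge and identify both measures with the Minkowski content
(Theorem~\ref{thm:P}). These are the analogues for clusters of the theorems of
Ciesielski and Taylor~\cite{CT62} and of Taylor and Tricot~\cite{TT85} for a single
Brownian path.

\subsection{Hausdorff measure of clusters}

Let $\LL$ be the Brownian loop soup in $\R^3$ of intensity $\alpha$. A
\emph{chain} is a finite sequence of loops in which consecutive loops intersect.
Chains divide $\LL$ into classes, and a \emph{cluster} is the closure of the union
of the loops in a class. Write $B(x,r)$ for the open ball, $B_r=B(0,r)$, and
$A(x,a,b)=\{y:a\le|y-x|\le b\}$. A chain \emph{crosses} this annulus if it meets
both $\cB(x,a)$ and $B(x,b)^c$. Let $\EE(x,a,b)$ be the event that some chain does
so. By convention, it is the sure event when $a\ge b$. Following~\cite{Gao26}, set
\[
 \mathrm I_0=\{\alpha>0:\Pp(\EE(0,1,r))\to0\text{ as }r\to\infty\}.
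\]
For $\alpha\in\mathrm I_0$, one has $\Pp(\EE(0,1,r))=r^{-\xi+o(1)}$ with
$\xi=\xi(\alpha)\in(0,1)$; see \cite[Theorem~1.4]{JL26}. Put $d=3-\xi$ and, for
small $r$,
\[
 h(r)=r^{d}\Bigl(\log\log\frac1r\Bigr)^{\xi},\qquad
 g(r)=r^{d}\Bigl(\log\log\frac1r\Bigr)^{\xi-2}.
\]
Let $\HH^h$ be the Hausdorff measure with gauge $h$.

\begin{theorem}[Exact Hausdorff measure]\label{thm:H}
Let $\alpha\in\mathrm I_0$. Almost surely, for every cluster $\CC$ and every open
set $V$ that meets $\CC$,
\[
 0<\HH^h(\CC\cap V)<\infty .
\]
\end{theorem}

This contains the identity $\dim_{\mathrm H}\CC=3-\xi$ of
\cite[Theorem~1.1]{Gao26}. It also shows that the ordinary $d$-dimensional
Hausdorff measure of a cluster is zero.

The logarithmic exponent comes from the long loops. For fractal percolation and
similar recursive constructions in $\R^3$, the exponent is $1-d/3$~\cite{GMW88},
which would be $\xi/3$ here. A loop, however, can cross the unit ball $t$ times at
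cost $e^{-Ct}$. It then visits a positive fraction of the $t^3$ boxes of side $1/t$
and collects a cluster of mass $t^{-d}$ in each. The total mass is $t^\xi$, and
taking $t$ of order $\log\log\frac1r$ suggests the gauge $h$.

\subsection{Packing measure and Minkowski content}

Let $\PP^g$ be the packing measure with gauge $g$. We write $K^\eps$ for the open
$\eps$-neighborhood of $K$ and $|K|$ for Lebesgue measure. Let $\mathfrak C_R$ be
the family of clusters that meet $B_R$ and have diameter at least $1/R$.

\begin{theorem}[Identification]\label{thm:P}
Let $\alpha\in\mathrm I_0$. There are constants
$c_{\mathrm P},c_{\mathrm M}\in(0,\infty)$, depending only on $\alpha$, such that
the following hold.
\begin{enumerate}
\item[(i)] Almost surely, $\PP^g(\CC\cap E)=c_{\mathrm P}\,\HH^h(\CC\cap E)$ for
every cluster $\CC$ and every Borel set $E$.
\item[(ii)] For every $R>0$ and every continuous $f:\R^3\to\R$,
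\[
 \max_{\CC\in\mathfrak C_R}\Bigl|\eps^{-\xi}\int_{\CC^\eps}f(y)\,dy
 -c_{\mathrm M}\int_\CC f\,d\HH^h\Bigr|\longrightarrow0
 \quad\text{in probability as }\eps\downarrow0 .
\]
\end{enumerate}
\end{theorem}

Since $\xi(\alpha)\to1$ as $\alpha\downarrow0$ \cite[Theorem~1.4]{Gao26}, the two
gauges approach the Brownian gauges $r^2\log\log\frac1r$ and
$r^2/\log\log\frac1r$ of~\cite{CT62,TT85}.

\begin{remark}[Related work]
The existence of the Minkowski content is announced in \cite[Remark~1.6]{Gao26}.
We do not use it and claim no priority for it. The new assertion in (ii) is that
the limit is a Hausdorff measure. Hitting probabilities of the clusters are studied
in~\cite{Hit26}. The scaling limits of critical metric-graph clusters are
different sets; for their dimension, see~\cite{CD26,DPR26}.
\end{remark}

\begin{remark}[Scope]
Above $\sup\mathrm I_0$ the only cluster is $\R^3$ \cite[Theorem~1.7]{Gao26}. As
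in~\cite{Gao26}, the critical intensity is covered provided that it belongs to
$\mathrm I_0$, which we do not decide here. We do not compute $c_{\mathrm P}$ or
$c_{\mathrm M}$.
\end{remark}

\subsection{Volume estimates}

Both theorems rest on tail bounds for the volume near clusters. Define
\[
 M_\eps(x,r)=\eps^{-\xi}\,\bigl|\{y\in B(x,r):\EE(y,\eps,r)\text{ occurs}\}\bigr|.
\]

\begin{theorem}[Volume estimates]\label{thm:V}
Let $\alpha\in\mathrm I_0$. There are $c,C\in(0,\infty)$ such that the following
hold for all $x\in\R^3$ and $r>0$.
\begin{enumerate}
\item[(i)] For all $\eps>0$ and integers $k\ge1$, one has
$\|M_\eps(x,r)\|_k\le Ck^\xi r^d$. Consequently,
$\Pp(M_\eps(x,r)>t^\xi r^d)\le Ce^{-ct}$ for all $t>0$.
\item[(ii)] Let $t\ge C$ and $\eps\le cr/t$. On an event of probability at least
$1-Ce^{-t}$, which depends only on the parts of the loops in $\cB(x,3r)$, the
cluster $\CC$ of every chain crossing $A(x,r,2r)$ satisfies
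\[
 \eps^{-\xi}\,|\CC^\eps\cap B(x,3r)|\ge c\,t^{\xi-2}r^d .
\]
\end{enumerate}
\end{theorem}

\subsection{Proof strategy}

Suppose that $N$ strands of long loops enter a ball of radius $r$. We show that
the conditional probability of an arm from scale $\eps$ is at most
$C((1+N)\eps/r)^\xi$. The power $\xi$ of $1+N$ is what matters. By Jensen's
inequality, it reduces the $k$-th moment of the volume to the $\xi$-th power of a
$k$-th moment of occupation times, which is at most $(Ck)^k$. This gives
Theorem~\ref{thm:V}(i). Part (ii) follows from a Peierls argument, with a local
estimate that is uniform in $N$.

These bounds say that the mass near a typical point at scale $r$ is never much
larger than $h(r)$ or much smaller than $g(r)$. We then show that both extremes
occur. A thick scale is produced by one loop that stays in a ball for a long time.
A thin scale is produced by one loop that runs through a narrow, insulated tube.
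Covering and packing arguments in the manner of~\cite{CT62,TT85} then give the two
gauges. We borrow from~\cite{Gao26} the use of the decay of small-loop crossings to
find pieces of large capacity, and the use of repeated local trials to obtain
almost sure statements.

For Theorem~\ref{thm:P}, let $\beta$ be the largest ratio of packing measure, or of
normalized volume, to Hausdorff measure that a cluster can approach with positive
probability. Small clusters with nearly this ratio are attached everywhere to any
large cluster. Using many scales, we exhaust almost all of its Hausdorff measure by
disjoint ones. Hence every cluster has ratio exactly $\beta$.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:pre} collects the inputs. Section~\ref{sec:dec} proves the
conditional one-arm bound and its consequences for capacity. Section~\ref{sec:vol}
proves Theorem~\ref{thm:V}. Thick and thin scales are constructed in
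Section~\ref{sec:scales}, and Theorems~\ref{thm:H} and~\ref{thm:P} are proved in
Section~\ref{sec:meas}.

\section{Preliminaries}\label{sec:pre}

Fix $\alpha\in\mathrm I_0$. The constants $c,C$ may depend on $\alpha$ and change
from line to line. The soup $\LL$ is the Poisson process of intensity $\alpha\mu$,
where
\[
 \mu=\int_{\R^3}dx\int_0^\infty\frac{dT}{T}\,p_T(x,x)\,\Pp^{x,x}_T ,
\]
$p_T$ is the heat kernel and $\Pp^{x,x}_T$ is the bridge law. Its restriction to
loops contained in $U$ is $\LL_U$. We use the FKG inequality and the Mecke formula
for Poisson processes~\cite{LP17}. Capacity refers to the Green function
$G(x,y)=(2\pi|x-y|)^{-1}$. It is subadditive, and $\Capa(J)\le C\diam(J)$.

An \emph{arc} is the part of a loop traced during a time interval. Non-trivial arcs
have positive capacity. A random variable is \emph{determined in} a closed set $F$
if it is a function of the arcs contained in $F$. For example, $\EE(x,a,b)$ is
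determined in $A(x,a,b)$. Note also that every loop of a minimal crossing chain
meets the annulus.

The packing premeasure of a set $E$ is $\lim_{\delta\to0}\sup\sum_i g(2r_i)$, where
the supremum is over finite disjoint families of balls with centers in $E$ and
radii $r_i<\delta$. The measure $\PP^g(E)$ is the infimum of the total premeasure of
a countable cover of $E$. Since $h$ and $g$ are regularly varying, a dilation by
$\lambda$ multiplies both $\HH^h$ and $\PP^g$ by exactly $\lambda^d$. We complete
the probability space; see~\cite{MM97} for the measurability of these set
functions. The density theorems of~\cite{RT61,TT85} state that, for a finite measure
$m$ and a Borel set $E$,
\begin{equation}\label{eq:density}
\begin{aligned}
 \limsup_{r\to0}\frac{m(B(x,r))}{h(r)}\le K\text{ on }E
 &\ \Longrightarrow\ \HH^h(E)\ge \frac cK\,m(E),\\
 \liminf_{r\to0}\frac{m(B(x,r))}{g(r)}\le K\text{ on }E
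 &\ \Longrightarrow\ \PP^g(E)\ge \frac cK\,m(E).
\end{aligned}
\end{equation}

\subsection{Crossing estimates}

We use Theorem~1.2, Lemma~4.2 and Lemma~3.2 of~\cite{Gao26}. They give,
respectively,
\begin{gather}
 c(a/b)^\xi\le\Pp(\EE(x,a,b))\le C(a/b)^\xi\qquad(0<a\le b),\label{eq:arm}\\
 \lim_{\eta\to0}\Pp\bigl(\text{a chain of loops of diameter}\le\eta r
 \text{ crosses }A(x,r,2r)\bigr)=0,\label{eq:small}\\
 \mu\bigl(\ell\text{ crosses }A(x,a,b)\bigr)\le Ca/b\qquad(b\ge3a).\label{eq:long}
\end{gather}
By \eqref{eq:arm}, all clusters are compact. Each member of $\mathfrak C_R$ crosses
one of finitely many fixed annuli. By \eqref{eq:small} there is a random $\delta>0$
such that every crossing of these annuli uses a loop of diameter larger than
$\delta$, and by \eqref{eq:long} only finitely many such loops meet them. Hence
$\mathfrak C_R$ is finite.

\subsection{Strands}

Cut every loop that crosses $A(x,r,2r)$ at its successive alternating visits to the
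two boundary spheres. The pieces from $\partial B(x,r)$ to $\partial B(x,2r)$ are the
\emph{inner strands} of $(x,r)$, and the others are the \emph{outer strands}. Let
$N(x,r)$ be the number of strands of either kind. We use the decomposition of
\cite[Proposition~4.7]{JL26}, recalled in the proof of \cite[Lemma~3.1]{Gao26}.
Given their endpoints and their order along the loops, the strands are independent
Brownian motions, stopped on the opposite sphere and conditioned on their final
points. Moreover, the loops with $n$ inner strands have mass at most $C2^{-n}$. Thus
$N(x,r)$, whose law does not depend on $(x,r)$, has finite moments of all orders.

Let $\Fo(x,r)$ be generated by everything except the inner strands and
$\LL_{B(x,2r)}$. Let $\Fi(x,r)$ be generated by everything except the outer strands
and the loops avoiding $\cB(x,r)$. Variables determined in a closed set disjoint from
$\cB(x,2r)$ are $\Fo(x,r)$-measurable. Variables determined in $\cB(x,r)$ are
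$\Fi(x,r)$-measurable. The number $N(x,r)$ is measurable for both $\sigma$-fields, and
it is determined in $A(x,r,2r)$.

\begin{lemma}\label{lem:strand}
Uniformly in its endpoints, an inner strand of $(x,r)$ has the following properties.
\begin{enumerate}
\item[(i)] For $u\le r/2$, it meets $\cB(x,u)$ with probability at most $Cu/r$. Its
expected time in $B(x,r)$ is at least $cr^2$.
\item[(ii)] It meets two given compact sets $J,J'\subset\cB(x,3r/2)$ with probability
at least $cr^{-2}\Capa(J)\Capa(J')$.
\item[(iii)] Its initial part, run until it has moved a distance $r/2$, has capacity
less than $\kappa r$ with probability at most $C\kappa^{3/2}$.
\end{enumerate}
For $u\ge4r$, an outer strand leaves $B(x,u)$ with probability at most $Cr/u$.
\end{lemma}

\begin{proof}
Take $x=0$ and $r=1$. An inner strand is the Doob transform of Brownian motion killed
on $\partial B_2$ by a Poisson kernel, which is bounded above and below on
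$\cB_{3/2}$. It therefore suffices to prove (i)--(iii) for a killed Brownian motion
$W$. Then (i) is classical. For (ii), the Green function of $B_2$ is bounded below on
$\cB_{3/2}$. From any point of this ball, $W$ thus hits $J$ with probability at least
$c\Capa(J)$, and the strong Markov property applies.

For (iii), let $Q=\int_0^1\int_0^1G(W_u,W_v)\,du\,dv$ for the unkilled motion. Then
$\Capa(W[0,1])\ge1/Q$, and $\|Q\|_2\le C\iint|u-v|^{-1/2}\,du\,dv<\infty$. The motion
travels a distance $1/2$ before time $T$ with probability at most $Ce^{-c/T}$. By
scaling, the probability in (iii) is at most $Ce^{-c/T}+C\kappa^2/T$. Take
$T=\kappa^{1/2}$.

Finally, the Poisson kernel of $\cB_1^{\,c}$ is at most $C/u$ on $\partial B_u$ and at
least $c$ on $\partial B_2$. This gives the last assertion.
\end{proof}

\subsection{Gluing and coarse graining}

\begin{lemma}\label{lem:glue}
Let $U$ be a domain and $F\subset U$ compact. There are $c=c(U,F)>0$ and a random
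compact set $W$ such that $\Pp(W\cap J\ne\varnothing)\ge c\Capa(J)$ for all compact
$J\subset F$, and
\[
 \mu(\ell\subset U,\ \ell\in\mathcal A)\ge c^n\,\Pp(W_1\cup\dots\cup W_n\in\mathcal A)
\]
for all $n\ge1$ and every measurable family $\mathcal A$ of compact sets that is
stable under taking supersets. Here the $W_i$ are independent copies of $W$. In
particular, for compact $J,J'\subset F$,
\begin{equation}\label{eq:link}
 \mu(\ell\subset U,\ \ell\text{ meets }J\text{ and }J')\ge c\Capa(J)\Capa(J').
\end{equation}
\end{lemma}

\begin{proof}
Choose $\rho$ with $F^{3\rho}\subset U$. Let $W$ be a Brownian path of unit duration,
started uniformly in $F^\rho$ and conditioned to stay within $\rho$ of its starting
point. Its density at each time is bounded below on $F^{\rho/2}$, and its joint density
at times $u<v$ is at most $Cp_{v-u}$. Let $f$ be a mollification of the normalized
equilibrium measure of $J$. Then $\int_0^1f(W_u)\,du$ has mean at least $c$ and second
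moment at most $C/\Capa(J)$. The Cauchy--Schwarz inequality gives the hitting bound as
the mollifier shrinks.

Next, consider loops of duration $T\in[2n,2n+1]$ that follow a path of the above kind
during each interval $[2i-2,2i-1]$, $1\le i\le n$, and stay in $U$ in between. The heat
kernel of $U$ at times in $[1,2]$ is bounded below on $F^{2\rho}\times F^{2\rho}$. Hence,
under $\mu$, the distribution of these $n$ pieces dominates $c^n/(2n+1)$ times the law
of $(W_1,\dots,W_n)$.
\end{proof}

We apply this lemma to finitely many pairs $(U,F)$, up to translation and scaling. A
subset of $s\Z^3$ is called \emph{separated} if its points are at least $100s$ apart.

\begin{lemma}\label{lem:peierls}
There are $p,c,C>0$ with the following property. Let $s\le r/C$, and let each site of
$s\Z^3$ be good or bad at random. Suppose that each finite separated set $S$ is entirely
bad with probability at most $p^{\#S}$. Then there is an event of probability at least
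$1-Ce^{-r/s}$, depending only on the sites in $A(x,r,2r)$, on which every path across
$A(x,r,2r)$ comes within distance $s$ of each point of a separated set of at least
$cr/s$ good sites in this annulus.
\end{lemma}

\begin{proof}
The path meets the lattice cubes around a self-avoiding $*$-connected sequence of
$n=\lceil r/(10s)\rceil$ sites in the annulus. There are at most $C(r/s)^326^n$ such
sequences. In each, fix a separated subset of at least $cn$ sites. Half of this subset
is bad with probability at most $2^np^{cn/2}$. Take a union bound and choose $p$ small.
\end{proof}

\section{Decoupling and capacity bounds}\label{sec:dec}

\subsection{Conditional one-arm estimates}

\begin{lemma}\label{lem:cond}
For all $a,r,R>0$, with $N=N(x,r)$,
\[
 \Pp\bigl(\EE(x,a,\tfrac r2)\mid\Fo(x,r)\bigr)\le C\Bigl(\frac{(1+N)a}r\Bigr)^{\xi},\qquad
 \Pp\bigl(\EE(x,4r,R)\mid\Fi(x,r)\bigr)\le C\Bigl(\frac{(1+N)r}R\Bigr)^{\xi}.
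\]
\end{lemma}

\begin{proof}
Consider the union of $\cB(x,a)$ and the chains of $\LL_{B(x,2r)}$ that meet it. Let
$\rho$ be the supremum of $|y-x|$ over this set. It is independent of $\Fo(x,r)$ and of
the strands, and $\Pp(\rho>u)\le C(a/u)^\xi$ by \eqref{eq:arm}. If $\rho<r/2$, the arm
event requires an inner strand to meet $\cB(x,\rho)$. By Lemma~\ref{lem:strand}(i), its
conditional probability given also $\rho$ is at most $\min(1,\lambda\rho)$, where
$\lambda=C(1+N)/r$. Since $\xi<1$, for deterministic $\lambda$ we have
\[
 \Ee\min(1,\lambda\rho)=\int_0^1\Pp(\rho>v/\lambda)\,dv\le\frac{C(\lambda a)^\xi}{1-\xi}.
\]

For the second bound, take the union of $B(x,R)^c$ and the chains that meet it and avoid
$\cB(x,r)$. Let $\sigma$ be its distance from $x$, so that $\Pp(\sigma<u)\le C(u/R)^\xi$.
If $\sigma>4r$, the arm event requires an outer strand to leave $B(x,\sigma)$. Its
conditional probability is thus at most $\min(1,C(1+N)r/\sigma)$, and we integrate in the
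same way.
\end{proof}

When the balls $\cB(x_i,2r_i)$ are disjoint, we may condition on the $\sigma$-fields
$\Fo(x_i,r_i)$ one after another. Thus the lemma applies in all the balls simultaneously.

\begin{corollary}\label{cor:dec}
Let $Y\ge0$ be a random variable.
\begin{enumerate}
\item[(a)] If $Y$ is determined in $\cB(x,r)$, then $\Ee[Y;\EE(x,4r,R)]\le C\|Y\|_2(r/R)^\xi$.
\item[(b)] If $Y$ is determined in $B(x,r)^c$, then $\Ee[Y;\EE(x,a,r)]\le C\|Y\|_2(a/r)^\xi$.
\item[(c)] If $Y$ is determined in $A(x,r/2,3r)$ and $a\le r\le R$, then
$\Ee[Y;\EE(x,a,R)]\le C\|Y\|_2(a/R)^\xi$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), condition on $\Fi(x,r)$. For (b), use $\EE(x,a,r)\subset\EE(x,a,r/8)$ and
condition on $\Fo(x,r/4)$. For (c), use $\EE(x,a,R)\subset\EE(x,a,r/16)\cap\EE(x,12r,R)$,
and condition first on $\Fo(x,r/8)$ and then on $\Fi(x,3r)$. In each case, the
Cauchy--Schwarz inequality removes the factors involving $N$.
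\end{proof}

\subsection{Capacity bounds for crossing chains}

For small $\eta>0$, cover $A(x,r,2r)$ by at most $C\eta^{-3}$ balls $B(z,\eta r/4)$
centered in it. Let $\mathcal J$ be the family of inner strands of these pairs
$(z,\eta r/4)$. Its members lie in $A(x,r/2,3r)$ and have diameter at least $\eta r/4$,
and $\Ee\,\#\mathcal J\le C\eta^{-3}$.

\begin{lemma}\label{lem:tame}
There is an event $\mathsf T(x,r,\eta)$, determined in $A(x,r/2,3r)$ and of probability
at least $1-C\eta^3$, on which every member of $\mathcal J$ has capacity at least
$\eta^5r$ and every chain crossing $A(x,r,2r)$ contains a member of $\mathcal J$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:strand}(iii), the capacity bound fails with probability at most
$C\eta^{-3}\eta^6$. A loop of diameter larger than $\eta r$ that meets the annulus
contains a member of $\mathcal J$. It remains to exclude a crossing by the smaller loops.

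Put $s=\eta r/\eta_0$, and call $z\in s\Z^3$ bad if the loops of diameter at most
$\eta r$ cross $A(z,s,2s)$. By \eqref{eq:small}, we can fix $\eta_0<1$ so that this has
probability at most $p$. Separated sites are independent. Every site within distance $s$
of a small-loop crossing of $A(x,r,2r)$ is bad. By Lemma~\ref{lem:peierls}, such a
crossing has probability at most $Ce^{-\eta_0/\eta}$.
\end{proof}

The next lemma is a variant of \cite[Theorem~4.1]{Gao26}. We need the set of large
capacity to lie on a loop of a finite chain, so we include a proof.

\begin{lemma}\label{lem:local}
There are $\kappa_0,c>0$ and $\Lambda\ge12$ such that, for $b\ge\Lambda a$, each of the
following events has probability at least $c(a/b)^\xi$.
\begin{enumerate}
\item[(i)] A chain of $\LL_{B(x,b)}$ meets $\cB(x,a)$ and contains a loop of capacity at
least $\kappa_0b$.
\item[(ii)] A chain avoids $\cB(x,a)$, meets $B(x,b)^c$, and contains an arc in
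$A(x,2a,\Lambda a)$ of capacity at least $\kappa_0a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), put $r=b/\Lambda$. Let $E$ be the event that $\mathsf T(x,r,\eta)$ fails or a
single loop crosses $A(x,2r,b)$. By \eqref{eq:long} and Corollary~\ref{cor:dec}(b),
\[
 \Pp(E\cap\EE(x,a,2r))\le C(\eta^3+\Lambda^{-1})^{1/2}(a/r)^\xi .
\]
By \eqref{eq:arm}, this is at most half of $\Pp(\EE(x,a,2r))$ if $\eta$ is small and
$\Lambda$ is large. On $\EE(x,a,2r)\setminus E$, a minimal crossing chain has the required
properties. For (ii), put $r=\Lambda a/3$ and argue in the same way with $\EE(x,r,b)$,
loops crossing $A(x,a,r)$, and Corollary~\ref{cor:dec}(a).
\end{proof}

We say that $x$ is \emph{$(a,b)$-anchored} if the event in (i) occurs.

\section{Volume estimates}\label{sec:vol}

\subsection{The upper tail}

\begin{proof}[Proof of Theorem~\ref{thm:V}(i)]
Take $x=0$, $r=1$ and $k\ge2$. For distinct $y_1,\dots,y_k\in B_1$, put
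\[
 \rho_i=\tfrac18\min_{j\ne i}|y_i-y_j|,\qquad N_i=N(y_i,\rho_i),\qquad
 S_i=\sum_{j\ne i}|y_i-y_j|^{-1}.
\]
The balls $\cB(y_i,2\rho_i)$ are disjoint, and $\EE(y_i,\eps,1)\subset\EE(y_i,\eps,\rho_i/2)$.
Lemma~\ref{lem:cond} and Jensen's inequality give
\begin{equation}\label{eq:jensen}
 \Ee M_\eps(0,1)^k\le C^k\int_{B_1^k}\Ee\prod_{i}\Bigl(\frac{1+N_i}{\rho_i}\Bigr)^\xi dy
 \le C^k\Bigl(\int_{B_1^k}\Ee\prod_{i}\frac{1+N_i}{\rho_i}\,dy\Bigr)^\xi .
\end{equation}

Let $\tau_i(\ell)$ be the time that $\ell$ spends in $B(y_i,\rho_i)$ if
$\ell\not\subset B(y_i,2\rho_i)$, and zero otherwise. Put $T_i=\sum_{\ell\in\LL}\tau_i(\ell)$.
By Lemma~\ref{lem:strand}(i), $\Ee[T_i\mid\Fo(y_i,\rho_i)]\ge c\rho_i^2N_i$. For
$I\subset\{1,\dots,k\}$, successive conditioning and the Mecke formula therefore yield
\[
 \Ee\prod_{i\in I}\frac{N_i}{\rho_i}\le C^k\,\Ee\prod_{i\in I}\frac{T_i}{\rho_i^3}
 =C^k\sum_{\pi}\prod_{b\in\pi}\alpha\,\mu\Bigl(\prod_{i\in b}\frac{\tau_i}{\rho_i^3}\Bigr),
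\]
where $\pi$ runs over the partitions of $I$. For a singleton block,
\[
 \mu(\tau_i)=\int_{B(y_i,\rho_i)}\bigl(G-G_{B(y_i,2\rho_i)}\bigr)(w,w)\,dw\le C\rho_i^2 .
\]
For a block $b$ with at least two elements, order the visits along the loop. This is the
moment formula for loop occupation times (see~\cite{LJ11}), and it gives
\[
 \mu\Bigl(\prod_{i\in b}\tau_i\Bigr)
 \le\sum_{\sigma}\int_{\prod_{i\in b}B(y_i,\rho_i)}\prod_{i\in b}G(w_i,w_{\sigma(i)})\,dw
 \le\sum_\sigma\prod_{i\in b}\frac{C\rho_i^3}{|y_i-y_{\sigma(i)}|},
\]
where $\sigma$ runs over the cyclic permutations of $b$. Altogether we obtain a sum over
the permutations $\sigma$ of $I$. In it, a fixed point $i$ has weight $C/\rho_i$ and any
other point has weight $C/|y_i-y_{\sigma(i)}|$. This sum is at most
$\prod_{i\in I}C(\rho_i^{-1}+S_i)$. Since $\rho_i^{-1}\le8S_i$, summing over $I$ gives
\[
 \Ee\prod_i\frac{1+N_i}{\rho_i}\le C^k\prod_iS_i=C^k\sum_f\prod_i|y_i-y_{f(i)}|^{-1},
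\]
where $f$ runs over the $(k-1)^k$ self-maps of $\{1,\dots,k\}$ without fixed points.

The integral of each term is at most $C^k$. Indeed, the graph of $f$ consists of cycles
with trees attached. We integrate out the leaves one at a time, using
$\sup_y\int_{B_1}|w-y|^{-1}dw<\infty$. A cycle of length $n\ge2$ then contributes the trace
of the $n$-th power of the kernel $|w-y|^{-1}$ on $L^2(B_1)$. This is at most $C^n$, because
the kernel is Hilbert--Schmidt. Hence \eqref{eq:jensen} is at most $C^kk^{\xi k}$. The tail
bound follows from Markov's inequality, with $k$ a small multiple of $t$.
\end{proof}

\subsection{Attaching small clusters}

A \emph{$\kappa$-patch} of $B(z,s)$ is a cluster of $\LL_{B(z,s)}$ one of whose loops has
capacity at least $\kappa s$. A ball has finitely many $\kappa$-patches. For compact $K$,
write $v_\eps(K)=\eps^{-\xi}|K^\eps|$.

\begin{lemma}\label{lem:rich}
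There is $c_0>0$ such that, for $\eps\le c_0s$ and $s\le r$, each of the following events has
probability at least $c_0$.
\begin{enumerate}
\item[(i)] The $(\eps,s)$-anchored points of $B(z,r)$ have volume at least $c_0r^3(\eps/s)^\xi$.
\item[(ii)] The ball $B(z,s)$ has a $\frac{\kappa_0}2$-patch $P$ with $v_\eps(P)\ge c_0s^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, the volume in (i) has mean at least $cr^3(\eps/s)^\xi$. An anchored
point $y$ satisfies $\EE(y,\eps,cs)$. Cover $B(z,r)$ by $C(r/s)^3$ balls of radius $cs$. By
Theorem~\ref{thm:V}(i), the $L^2$ norm of the volume is at most $Cr^3(\eps/s)^\xi$. The
Paley--Zygmund inequality proves (i).

Every $(\eps/2,s/2)$-anchored point of $B(z,s/2)$ lies in $P^\eps$ for some
$\frac{\kappa_0}2$-patch $P$ of $B(z,s)$. The number of such patches is finite, and its law
does not depend on $z$, $s$ or $\eps$. Thus (ii) follows from (i) after decreasing $c_0$.
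\end{proof}

We call a patch as in (ii) \emph{massive}. More generally, a \emph{$(\kappa,q)$-marking at
scale $s$} is a rule that marks some $\kappa$-patches of each ball $B(z,s)$, $z\in s\Z^3$. The
rule may use only $\LL_{B(z,s)}$, and each ball must have a marked patch with probability at
least $q$.

\begin{lemma}\label{lem:seed}
Fix a $(\kappa,q)$-marking at scale $s$ and a compact set $J$. With probability at least
$1-\exp(-c(\kappa,q)\Capa(J)/s)$, there are $z\in s\Z^3$ and a loop in $B(z,10s)$ that meets
both $J$ and a loop of a marked patch of $B(z,s)$.
\end{lemma}

\begin{proof}
Let $J_z$ be the part of $J$ in the closed cube of side $s$ centered at $z+3se_1$, where
$e_1=(1,0,0)$. Loops that meet $J_z$ are independent of $\LL_{B(z,s)}$. By \eqref{eq:link} and
$\Capa(J_z)\le Cs$, the site $z$ succeeds with probability at least $c\Capa(J_z)/s$. Sites in
the same coset of $20s\Z^3$ are independent. By subadditivity, one of these cosets satisfies
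$\sum_z\Capa(J_z)\ge20^{-3}\Capa(J)$.
\end{proof}

All loops used in this lemma lie in $J^{20s}$ and have diameter less than $20s$. It therefore
also applies, conditionally, when $J$ is a function of the larger loops.

\begin{corollary}\label{cor:seed}
Given $\kappa,q,\eta>0$, there is $u\in(0,1)$ such that the following holds for all $x$ and
$\rho$ and every $(\kappa,q)$-marking at scale $u\rho$. On an event of probability at least
$1-\eta$, determined in $\cB(x,4\rho)$, the cluster of every chain crossing $A(x,\rho,2\rho)$
contains a marked patch lying in $B(x,4\rho)$.
\end{corollary}

\begin{proof}
Require $\mathsf T(x,\rho,\eta')$, and the event of Lemma~\ref{lem:seed} for every
$J\in\mathcal J$. If $80u<\eta'$, the probability of failure is at most
$C\eta'^3+C\eta'^{-3}\exp(-c\eta'^5/u)$. Choose $\eta'$ small, and then $u$ small.
\end{proof}

\subsection{The lower tail}

Long loops correlate distant boxes. To apply Lemma~\ref{lem:peierls}, we need a local estimate
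that holds for any number of strands.

\begin{lemma}\label{lem:box}
For every $p>0$ there is $\theta>0$ with the following property. For $\eps\le\theta r$, there is
an event $\mathsf G(z,r)$, determined in $\cB(z,2r)$, such that
$\Pp(\mathsf G(z,r)^c\mid\Fo(z,r))\le p$ and, on $\mathsf G(z,r)$, the cluster $\CC$ of every
chain crossing $A(z,r/2,r)$ satisfies $\eps^{-\xi}|\CC^\eps\cap B(z,2r)|\ge\theta r^d$.
\end{lemma}

\begin{proof}
Take $z=0$ and $r=1$, and condition on $\Fo(0,1)$. Write $N=N(0,1)$. By \eqref{eq:small}, choose
$\eta<1/4$ so that the loops of diameter at most $\eta$ cross $A(0,1/2,1)$ with probability at
most $p/4$. If they do not, every crossing chain contains a set $J\subset\cB_{3/2}$ of one of two
kinds:
\begin{itemize}
\item $J=\ell\cap\cB_{3/2}$, where $\ell\in\LL_{B_2}$ meets $\cB_1$ and has diameter larger than $\eta$;
\item $J$ is the initial part of an inner strand, as in Lemma~\ref{lem:strand}(iii).
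\end{itemize}
It suffices to connect every such $J$ to a massive patch in $B_{7/4}$ whose scale is bounded below.

The sets of the first kind are independent of $\Fo(0,1)$, finite in number, and of positive
capacity. Apply Lemma~\ref{lem:seed} to the massive patches at a scale $s<\eta/20$. If $s$ is
small, all these sets are connected except with probability $p/4$.

For a set of the second kind, Lemma~\ref{lem:strand}(iii) gives
$\Ee e^{-\lambda\Capa(J)}\le C\lambda^{-3/2}$. Suppose first that $N$ is large. By
Lemma~\ref{lem:rich}(ii), applied to many disjoint balls of a small radius $s_0$, there is a
massive patch of scale $s_0$ in $B_1$ except with probability $p/4$. Let $\ell_*$ be one of its
loops of capacity at least $\kappa_0s_0/2$. Given $\ell_*$ and $J$, each of the other $N-1$ strands
meets both with probability at least $cs_0\Capa(J)$, by Lemma~\ref{lem:strand}(ii). Hence some $J$
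remains unconnected with probability at most
\[
 CN\bigl((N-1)s_0\bigr)^{-3/2},
\]
which is less than $p/4$ when $N$ exceeds some $N_0$. If $N\le N_0$, we use Lemma~\ref{lem:seed}
instead. The probability of failure is then at most $CN_0s^{3/2}$, which is less than $p/4$ after
decreasing $s$. Finally, choose $\theta$ small in terms of $s$ and $s_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:V}(ii)]
Let $s=r/t$, and take $p$ from Lemma~\ref{lem:peierls}. Call $z\in s\Z^3$ good if $\mathsf G(z,2s)$
occurs. Successive conditioning verifies the hypothesis of that lemma. On the resulting event,
every crossing chain crosses $A(z,s,2s)$ for at least $ct$ separated good sites $z$. The balls
$B(z,4s)$ are disjoint, so they contribute at least $ct\,s^d=c\,t^{\xi-2}r^d$ in total.
\end{proof}

\section{Thick and thin scales}\label{sec:scales}

Consider the random measure
\[
 m_\eps(dy)=\eps^{-\xi}\,\mathbf 1_{\EE(y,\eps,1)}\,dy .
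\]
We study its mass around a point $x$ from which there is an arm. Thick scales are needed with
conditional probability close to one. For thin scales, a positive conditional probability will
be enough.

\subsection{Thick scales}

\begin{proposition}\label{prop:thick}
There are $c,C>0$ such that, for all $x$ and all large $n$, with $\eps=2^{-n}$,
\[
 \Pp\Bigl(\EE(x,\eps,2),\ m_\eps(B(x,6r))<c\,h(r)\text{ for all }r\in[\eps^{1/2},\eps^{1/4}]\Bigr)
 \le Cn^{-1/20}\eps^\xi .
\]
\end{proposition}

\begin{proof}
Take $x=0$. Let $\mathcal R$ be the set of powers of $100$ in $[\eps^{1/2},\eps^{1/4}]$, so that
$\#\mathcal R\ge cn$. Put $t=\lfloor a\log n\rfloor$, where $a>0$ is chosen below. For
$r\in\mathcal R$, let $s=r/t$ and $D_r=B(5re_1,r/2)$. Call $r$ \emph{rich} if the
$(\eps,s)$-anchored points of $D_r$ have volume at least $c_0(r/2)^3(\eps/s)^\xi$. These events
are increasing and independent, and each has probability at least $c_0$ by Lemma~\ref{lem:rich}.

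Let $\Gamma_r$ be the class of loops in $B_{10r}$ of diameter at least $r$. These classes are
disjoint. Call $\gamma\in\Gamma_r$ \emph{heavy} if
\[
 \bigl|\{y\in D_r:\text{a chain of }\LL_{B(y,s)}\text{ meets }\cB(y,\eps)\text{ and }\gamma\}\bigr|
 \ge c_1r^3(\eps/s)^\xi .
\]
Richness and the set of heavy loops depend only on loops outside $\bigcup_r\Gamma_r$. If a heavy
loop of $\LL\cap\Gamma_r$ is connected to $B_2^c$, then
\begin{equation}\label{eq:heavy}
 m_\eps(B_{6r})\ge c_1t^\xi r^d\ge c(a)\,h(r).
\end{equation}

Suppose that $r$ is rich, and apply Lemma~\ref{lem:glue} with $U=B_{10r}$ and $F=\cB_{6r}$. Each
anchored point comes with a loop of capacity at least $\kappa_0r/t$. The set $W_1\cup\dots\cup W_t$
meets this loop with probability at least a constant $c_2>0$. With probability at least $c_2/2$, it
therefore does so for a fraction $c_2/2$ of the anchored points. Take $c_1=c_0c_2/16$. Using one more
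copy of $W$, we obtain, for every compact $J\subset\cB_{3r}$,
\begin{equation}\label{eq:heavymass}
 \mu(\gamma\in\Gamma_r\text{ is heavy and meets }J)\ge e^{-Ct}\Capa(J)/r\ge n^{-1/4}\Capa(J)/r,
\end{equation}
provided that $a$ is small. The diameter condition holds here because $\gamma$ meets both
$\cB_{3r}$ and $B_{4r}^c$.

Put $\eta=n^{-1/20}$. Let $E$ be the event that at least $c_0\#\mathcal R/4$ scales $r$ are rich
and satisfy $\mathsf T(0,r,\eta)$. By FKG and Chernoff's bound, $\EE(0,\eps,2)$ occurs together with
fewer than $c_0\#\mathcal R/2$ rich scales with probability at most $Ce^{-cn}\eps^\xi$.
Corollary~\ref{cor:dec}(c) and Markov's inequality control the number of scales at which $\mathsf T$
fails. Thus
\[
 \Pp(\EE(0,\eps,2)\setminus E)\le C(e^{-cn}+\eta^{3/2})\eps^\xi .
\]

Let $\LL'$ be $\LL$ with its heavy loops removed. Given $\LL'$, the removed loops form a Poisson
process, with intensity $\alpha\mu$ restricted to heavy loops. If $\LL'$ contains a chain crossing
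$A(0,\eps,2)$, choose one as a function of $\LL'$. On the event in the statement, \eqref{eq:heavy}
shows that this chain exists and that no heavy loop of $\LL$ meets it. On $E$, the chain contains an
arc in $\cB_{3r}$ of capacity at least $n^{-1/4}r$ for at least $cn$ rich scales $r$. This last
property depends only on $\LL'$. When it holds, \eqref{eq:heavymass} shows that the heavy loops
meeting the chain have mass at least $c\sqrt n$. The remaining probability is therefore at most
$Ce^{-c\sqrt n}\eps^\xi$.
\end{proof}

\subsection{Thin scales}

Let $t\ge2$ be an integer, $s=r/t$, and $I=[0,3re_1]$. Write $Q_r=B_r\cap I^{3s}$. Given constants
$\kappa_1,K_1$, let $\Delta_r$ be the class of loops $\gamma$ such that
\begin{gather}
 \gamma\subset\{s/4<|y|<10r\},\qquad\gamma\cap B_{2r}\subset I^{s},\label{eq:D1}\\
 \Capa(\gamma\cap\cB_{3s/4})\ge\kappa_1s,\qquad\Capa(\gamma\setminus B_{5r})\ge\kappa_1r,\label{eq:D2}\\
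 \int_{Q_r}(\dist(y,\gamma)\wedge s)^{-\xi}\,dy\le K_1ts^d.\label{eq:D3}
\end{gather}
Let $\mathsf Z_r$ be the event that no chain crosses $A(0,r,2r)$ and no chain joins the two sides of
the shell $\{s\le\dist(\cdot,I)\le2s\}$. This event is decreasing. It depends only on the loops that
meet the union $\Sigma_r$ of the annulus and the shell, and $\Sigma_r\subset A(0,s,4r)$.

\begin{lemma}\label{lem:tube}
There are $\kappa_1,K_1,C$, independent of $r$ and $t$, such that $\mu(\Delta_r)\ge e^{-Ct}$ and
$\Pp(\mathsf Z_r)\ge e^{-Ct}$.
\end{lemma}

\begin{proof}
Let $b$ be a Brownian bridge of duration in $[1,2]$ whose endpoints are at distance at most $1$. It
stays within $1/10$ of its chord with probability at least $c$. Also, $\Ee[1/\Capa(b)]\le C$, and the
Wiener sausage satisfies $\Ee|b^u|\le Cu$ for $u\le1$. Since $\xi<1$, the latter gives
$\Ee\int_{b^1}\dist(y,b)^{-\xi}dy\le C$. By Markov's inequality, with probability at least $c$ the
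bridge stays within $1/10$ of its chord, has capacity at least $\kappa_1$, and has this integral at
most $C$. Call such a bridge, and its rescalings, \emph{admissible}.

Let $z_0,\dots,z_j$ move along the first axis in steps of $s/10$, from $\frac s2e_1$ to $7re_1$ and
back, with $7re_1$ listed twice. Then $j\le140t$. Consider loops that pass in order through points
$w_i\in B(z_i,s/100)$, with $w_j=w_0$, along admissible bridges. All the bridges have duration $s^2$,
except the one at $7re_1$, whose duration ranges over $[r^2,2r^2]$. These loops satisfy
\eqref{eq:D1}--\eqref{eq:D3} for a suitable $K_1$. In the integral defining $\mu$, each short bridge
together with one endpoint contributes a factor $c$. The long bridge, its endpoint and the integral
in $dT/T$ contribute $ct^{-3}$. Hence $\mu(\Delta_r)\ge c^jt^{-3}$.

By \eqref{eq:arm}, we can fix $\lambda>4$ such that $\EE(z,s/\lambda,s/2)$ has probability at most
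$1/2$. A crossing of the shell implies one of $Ct$ such events, and a crossing of $A(0,r,2r)$ implies
one of $C$ analogous events at scale $r$. The FKG inequality gives $\Pp(\mathsf Z_r)\ge2^{-Ct}$.
\end{proof}

\begin{proposition}\label{prop:thin}
There are $c,K>0$ such that, for all $x$, all large $n$, and all $\eps$ small enough in terms of $n$,
\[
 \Pp\Bigl(\EE(x,\eps,1),\ m_\eps(B(x,2^{-k}))\le Kg(2^{-k})\text{ for some integer }k\in[n,3n]\Bigr)
 \ge c\,\eps^\xi .
\]
\end{proposition}

\begin{proof}
Take $x=0$. Let $\mathcal R$ consist of the radii $2^{-k}$ for which $k\in[n,2n]$ is a multiple of
$\lceil\sqrt n\rceil$. Put $t=\lfloor a\log n\rfloor$ and
\[
 w=\alpha\,\mu(\Delta_r)\,\Pp(\mathsf Z_r)\,t^\xi .
\]
By scaling, $w$ does not depend on $r$. By Lemma~\ref{lem:tube}, we can fix $a>0$ so that
$w\,\#\mathcal R\ge1$ for large $n$. Let $Y$ count the pairs $(r,\gamma)$, with $r\in\mathcal R$ and
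$\gamma\in\LL\cap\Delta_r$, such that $\LL\setminus\{\gamma\}$ satisfies $\mathsf Z_r$, while $\LL$
satisfies $\EE(0,\eps,1)$ and $m_\eps(B_{r/2})\le K_2ts^d$. Since
$ts^d=t^{\xi-2}r^d\le Cg(r/2)$, it suffices to show that $\Pp(Y>0)\ge c\eps^\xi$ for some $K_2$.

\smallskip\noindent\emph{Step 1: creating the arm.}
Fix $r$ and $\gamma\in\Delta_r$. Let $E_\gamma$ be the event that $\LL$ satisfies $\mathsf Z_r$ and
$\LL\cup\{\gamma\}$ satisfies $\EE(0,\eps,1)$. Use Lemma~\ref{lem:local}(i) with radii $(\eps,s/4)$,
and Lemma~\ref{lem:local}(ii) with radii $(10r,1)$. By \eqref{eq:link} and \eqref{eq:D2}, with
conditional probability at least $c$ a loop in $B_s$ joins the first chain to $\gamma$, and a loop
avoiding $\cB_{4r}$ joins the second chain to $\gamma$. The two chains and the two joining loops
belong to four disjoint classes of loops, none of which meet $\Sigma_r$. Hence
\begin{equation}\label{eq:step1}
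 \Pp(E_\gamma)\ge c\,\Pp(\mathsf Z_r)(\eps/s)^\xi r^\xi=c\,\Pp(\mathsf Z_r)\,t^\xi\eps^\xi .
\end{equation}

\smallskip\noindent\emph{Step 2: bounding the mass.}
Suppose that $\LL$ satisfies $\mathsf Z_r$, and that $y\in B_{r/2}$ satisfies $\EE(y,\eps,1)$ in
$\LL\cup\{\gamma\}$. The chain from $\cB(y,\eps)$ must use $\gamma$. Its part before $\gamma$ stays in
$B_{2r}$, so it meets $\gamma$ in $I^s$ and stays in $I^{2s}$. Thus $y\in Q_r$, and $\LL$ satisfies
$\EE(y,\eps,\dist(y,\gamma))$. Let $m^\gamma_\eps$ be the measure $m_\eps$ for $\LL\cup\{\gamma\}$.
By FKG,
\[
 \Ee[m^\gamma_\eps(B_{r/2});E_\gamma]\le\frac{\Pp(\mathsf Z_r)}{\eps^{\xi}}\int_{Q_r}
 \Pp\bigl(\EE(y,\eps,\dist(y,\gamma))\cap\EE(0,\eps,\tfrac s4)\cap\EE(0,10r,1)\bigr)\,dy .
\]
Put $\rho'=(|y|\wedge s)/8$ and $\rho=\rho'\wedge(\dist(y,\gamma)/8)$. Apply Lemma~\ref{lem:cond}
with $\Fo(y,\rho)$, $\Fo(0,\rho')$ and $\Fi(0,5r/2)$, and then H\"older's inequality. This bounds the
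integrand by $C(\eps/\rho)^\xi(\eps/\rho')^\xi r^\xi$. Moreover,
\[
 \int_{Q_r}(\rho\rho')^{-\xi}\,dy\le Cts^{3-2\xi}.
\]
Indeed, for $|y|\ge s/8$ we use \eqref{eq:D3}, and for $|y|<s/8$ we have $\rho=\rho'=|y|/8$.
Consequently,
\[
 \Ee[m^\gamma_\eps(B_{r/2});E_\gamma]\le Cts^d\cdot\Pp(\mathsf Z_r)\,t^\xi\eps^\xi .
\]
For $K_2$ large, Markov's inequality, \eqref{eq:step1} and the Mecke formula now give
$\Ee Y\ge c\,w\,\#\mathcal R\,\eps^\xi$.

\smallskip\noindent\emph{Step 3: the second moment.}
Every loop of $\Delta_r$ crosses $A(0,r,2r)$, so each $r$ contributes at most one pair to $Y$. Let
$r<r'$ be in $\mathcal R$, put $s'=r'/t$, and fix $\gamma\in\Delta_r$ and $\gamma'\in\Delta_{r'}$.
Note that $s'/r\to\infty$ as $n\to\infty$. Suppose that both pairs are counted in
$\LL\cup\{\gamma,\gamma'\}$. Then $\LL$ satisfies $\mathsf Z_r\cap\mathsf Z_{r'}$. It also crosses
\[
 A(0,\eps,s/4),\qquad A(0,10r,s'/4),\qquad A(0,10r',1),
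\]
because $\gamma$ and $\gamma'$ avoid these annuli. On $\mathsf Z_r\cap\mathsf Z_{r'}$, no loop meets
two of them. Each annulus is thus crossed by loops that meet neither of the other two. These three
events are increasing and independent. By FKG and \eqref{eq:arm}, the total probability is at most
$C\,\Pp(\mathsf Z_r\cap\mathsf Z_{r'})\,t^{2\xi}\eps^\xi$.

The loops meeting both $\Sigma_r$ and $\Sigma_{r'}$ have bounded mass, by \eqref{eq:long}. Removing
them makes $\mathsf Z_r$ and $\mathsf Z_{r'}$ independent, and increases each probability by at most a
constant factor. So $\Pp(\mathsf Z_r\cap\mathsf Z_{r'})\le C\,\Pp(\mathsf Z_r)^2$, and the Mecke formula
gives
\[
 \Ee Y^2\le\Ee Y+C(w\,\#\mathcal R)^2\eps^\xi .
\]
Since $w\,\#\mathcal R\ge1$, we conclude that $\Pp(Y>0)\ge(\Ee Y)^2/\Ee Y^2\ge c\eps^\xi$.
\end{proof}

\section{Exact measures and their identification}\label{sec:meas}

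Let $X_r$ be the set of points $y$ for which $\EE(y,\eps,r)$ occurs for every $\eps>0$. It decreases
in $r$ and contains every cluster of diameter larger than $2r$. The set $X_r\cap B(x,r)$ is determined
in $\cB(x,2r)$.

\subsection{Finiteness}

\begin{proposition}\label{prop:finite}
For all $x$, $r$ and $k\ge1$, we have $\|\HH^h(X_r\cap B(x,r))\|_k\le Ck^\xi r^d$. Moreover,
$\PP^g(X_r\cap B(x,r))<\infty$ almost surely.
\end{proposition}

\begin{proof}
By scaling and a finite covering, it suffices to treat $X=X_3\cap B_1$.

Let $\eps=2^{-n}$. The set $X$ is covered by the balls $B(z,\eps)$, $z\in\eps\Z^3$, that meet it, and
their centers satisfy $\EE(z,\eps,2)$. Call such a center exceptional if the event of
Proposition~\ref{prop:thick} occurs at $z$. Every other center has a radius
$r_z\in[\eps^{1/2},\eps^{1/4}]$ with $m_\eps(B(z,6r_z))\ge ch(r_z)$. By Vitali's lemma, there is a
disjoint subfamily of the balls $B(z,6r_z)$ whose threefold enlargements cover them all. We obtain a
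cover of $X$ by sets of diameter at most $36\eps^{1/4}$ whose total $h$-weight is at most
\[
 Cm_\eps(B_2)+h(2\eps)\,\#\{\text{exceptional centers}\}.
\]
The second term has mean at most $Cn^{-1/20}(\log n)^\xi$. It thus tends to zero almost surely as $n$
runs through the powers of $2$. Along this sequence, $\HH^h(X)\le C\liminf m_\eps(B_2)$. Fatou's lemma
and Theorem~\ref{thm:V}(i) give the moment bound.

For the packing measure, fix a large $k_0$. Let $n\ge k_0$ and $\eps=4^{-n}$. For $k_0\le k\le n$, put
$r=2^{-k}/5$. Let $n_k$ count the sites $z\in r\Z^3\cap B_2$ at which $\EE(z,12r,2)$ occurs and the
event of Theorem~\ref{thm:V}(ii) fails for $t=8\log k$. By Corollary~\ref{cor:dec}(a),
$\Ee n_k\le Cr^{-d}k^{-4}$.

Consider a ball $B(y,\rho)$ with $y\in X$ and $2^{-k}<\rho\le2^{-k+1}$, and let $z\in r\Z^3$ be
nearest to $y$. Then $B(z,3r)\subset B(y,\rho)$, and a chain of diameter larger than $2$ crosses
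$A(z,r,2)$. Every point $y'$ within $\eps$ of its cluster satisfies $\EE(y',\eps,1)$. Hence either $z$
is counted by $n_k$, or $m_\eps(B(y,\rho))\ge cg(2\rho)$. It follows that any finite packing of $X$ with
radii at most $2^{-k_0}$ satisfies, for all large $n$,
\[
 \sum_ig(2\rho_i)\le Cm_\eps(B_2)+C\sum_{k=k_0}^ng(2^{-k})\,n_k .
\]
The right side does not depend on the packing, and its mean is bounded in $n$. By Fatou's lemma, its
lower limit is almost surely finite. So is the packing premeasure of $X$.
\end{proof}

\subsection{Positivity}

\begin{proposition}\label{prop:positive}
With positive probability, some cluster has positive $\HH^h$-measure. The same holds for $\PP^g$.
\end{proposition}

\begin{proof}
Let $F$ consist of the origin and the points of $\cB_2$ that lie in clusters of diameter at least $1/2$.
This set is compact, since finitely many clusters are involved. Let $\tilde m_\eps$ be the restriction
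of $m_\eps$ to $B_1$. For $\eps<1/2$, it is supported within distance $\eps$ of $F$. Its total mass is
bounded in $L^2$ and has mean at least $c$. Along a subsequence, $(F,\tilde m_\eps)$ therefore converges
in law, for the Hausdorff and weak topologies, to a pair $(F,m)$. The measure $m$ is supported on $F$,
and $0<\Ee\,m(F)<\infty$.

The map $(x,m)\mapsto m(B(x,r))$ is lower semicontinuous. Hence $m\{x:m(B(x,r))>a\}$ is lower
semicontinuous in $m$. For the same reason, $m\{x:m(B(x,r_i))\le a_i\text{ for some }i\}$ is upper
semicontinuous for any finite family $(r_i,a_i)$.

Let $r=2^{-k}$ be small and $\eps<r$. For $z\in r\Z^3$, put $M=M_\eps(z,2r)$, which is determined in
$\cB(z,4r)$. If $x\in B(z,r)$, then $m_\eps(B(x,r))\le M$. Also,
$m_\eps(B(z,r))\le M\mathbf 1_{\EE(z,16r,1/2)}$. Summing over $z$ and using Corollary~\ref{cor:dec}(a)
and Theorem~\ref{thm:V}(i), we get
\[
 \Ee\,\tilde m_\eps\{x:\tilde m_\eps(B(x,r))>Kh(r)\}
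 \le Cr^{-d}\,\|M\|_4\,\Pp(M>Kh(r))^{1/4}\le Ck^{-2}
\]
for a large constant $K$. This bound passes to $m$. By the Borel--Cantelli lemma, almost surely
$\limsup_{r\to0}m(B(x,r))/h(r)\le CK$ for $m$-almost every $x$. Now \eqref{eq:density} gives
$\HH^h(F)\ge c\,m(F)$.

Next, take $K$ from Proposition~\ref{prop:thin}. Let $T_n$ be the set of $x$ such that
$m(B(x,2^{-k}))\le Kg(2^{-k})$ for some $k\in[n,3n]$. That proposition, upper semicontinuity and uniform
integrability give $\Ee\,m(T_n)\ge c$ for large $n$. By the reverse Fatou lemma,
$\Ee\,m(\limsup_nT_n)\ge c$. Thus \eqref{eq:density} gives $\PP^g(F)>0$ with positive probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Clusters are compact, so finiteness follows from Proposition~\ref{prop:finite}. Every cluster is a
$\kappa$-patch of $B_R$ for some $R$ and $\kappa$. By Proposition~\ref{prop:positive} and scaling, there
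are $\kappa,q>0$ such that the $\kappa$-patches of positive $\HH^h$-measure form a $(\kappa,q)$-marking
at every scale.

Condition on the loops of diameter larger than a rational $\delta>0$. Parametrize them, and let $J$ be
one of their countably many arcs over rational time intervals. Since $\Capa(J)>0$, Lemma~\ref{lem:seed}
shows that, almost surely, for arbitrarily small $s$ the cluster of $J$ contains a marked patch within
distance $20s$ of $J$. An open set that meets a cluster contains such an arc of one of its loops, for
some $\delta$. It therefore contains a marked patch of that cluster.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:P}}

Write $\nu=\HH^h$. We treat both parts at once. Let $\Phi_\eps$ denote either $v_\eps$ or the functional
$\PP^g$, which does not depend on $\eps$. In both cases, $\Phi_\eps$ is additive over compact sets at
mutual distance at least $2\eps$, and
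\begin{equation}\label{eq:scaling}
 \Phi_{\lambda\eps}(z+\lambda K)=\lambda^d\,\Phi_\eps(K),\qquad\nu(z+\lambda K)=\lambda^d\,\nu(K).
\end{equation}
Let $\beta\in[0,\infty]$ be the supremum of the numbers $b\ge0$ such that, for some $\kappa>0$,
\begin{equation}\label{eq:beta}
 \limsup_{\eps\to0}\Pp\bigl(B_1\text{ has a $\kappa$-patch $P$ with }\nu(P)\ge\kappa
 \text{ and }\Phi_\eps(P)\ge b\,\nu(P)\bigr)>0 .
\end{equation}
By Theorem~\ref{thm:H}, we can choose $R'$ and $\kappa$ so that, with probability as close to one as we
wish, all members of $\mathfrak C_R$ are $\kappa$-patches of $B_{R'}$ of $\nu$-measure at least
$\kappa R'^d$. Hence, by \eqref{eq:scaling},
\begin{equation}\label{eq:upper}
 \lim_{\eps\to0}\Pp\bigl(\Phi_\eps(\CC)\ge b\,\nu(\CC)\text{ for some }\CC\in\mathfrak C_R\bigr)=0
 \qquad\text{for all }b>\beta .
\end{equation}
The next lemma supplies the matching lower bound.

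\begin{lemma}[Exhaustion]\label{lem:exhaust}
Let $0\le b<\beta$, let $V$ be bounded and open, and let $\eta\in(0,1)$. For all small $\eps$, there is a
random variable $D\ge0$ with $\Ee D\le C_V\eta^{1/4}$ such that every cluster $\CC$ of diameter larger
than $2$ contains a compact set $U$ with
\[
 U^\eps\subset V,\qquad\Phi_\eps(U)\ge b\,\nu(U),\qquad\nu(U)\ge\nu(\CC\cap V)-D .
\]
\end{lemma}

\begin{proof}
Choose $\kappa,q>0$ and a set $\mathcal S\subset(0,1)$ accumulating at zero, on which the probability in
\eqref{eq:beta} is at least $q$. Mark a $\kappa$-patch $P$ of $B(z,s)$ if $\nu(P)\ge\kappa s^d$ and
$\Phi_\eps(P)\ge b\,\nu(P)$. By \eqref{eq:scaling}, this is a $(\kappa,q)$-marking whenever
$\eps/s\in\mathcal S$. Take $u=u(\kappa,q,\eta)$ from Corollary~\ref{cor:seed}. We will choose $j$ and
$\delta_1<\dots<\delta_j$ in $\mathcal S$, independently of $\eps$, and use the scales
\[
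 s_i=\eps/\delta_i,\qquad\rho_i=s_i/u\ge\eps\qquad(1\le i\le j).
\]
Call $z\in\rho_i\Z^3$ \emph{regular} if the event of Corollary~\ref{cor:seed} occurs for $(z,\rho_i)$
and $\nu(X_{\rho_i}\cap B(z,\rho_i))\le\rho_i^d/\eta$. Regularity is determined in $\cB(z,4\rho_i)$. It
fails with probability at most $C\eta$, by Proposition~\ref{prop:finite}.

\smallskip\noindent\emph{Construction.}
Fix $\CC$ and start from $U_0=\varnothing$. At step $i$, call $z\in\rho_i\Z^3$ \emph{eligible} if it is
regular, $B(z,\rho_i)$ meets $\CC$, and $B(z,6\rho_i)\subset V\setminus U_{i-1}$. Select a maximal family
of eligible sites at mutual distance at least $12\rho_i$. For each selected $z$, take a marked patch of
scale $s_i$ contained in $\CC\cap B(z,4\rho_i)$. Adding these patches to $U_{i-1}$ gives $U_i$. All chosen
patches are at distance at least $2\eps$ from each other and from $V^c$. Thus $U=U_j$ has the first two
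required properties.

Put $R_i=\nu(\CC\cap V\setminus U_i)$. Each eligible ball $B(z,\rho_i)$ carries at most $\rho_i^d/\eta$
of the measure of $\CC$. A fixed fraction of these balls is selected, and each selected ball yields a
patch of measure at least $\kappa u^d\rho_i^d$. Therefore, with $\theta=\min(c\kappa u^d\eta,\frac12)$,
\begin{equation}\label{eq:recursion}
 R_i\le(1-\theta)R_{i-1}+\theta D_i,
\end{equation}
where $D_i$ is any upper bound for the measure of the part of $\CC\cap V\setminus U_{i-1}$ that is not
covered by eligible balls. Choose $j$ with $(1-\theta)^j\le\eta$.

\smallskip\noindent\emph{The uncovered part.}
An uncovered point belongs to $X_1\cap V$ and to one of the following three sets, none of which depends
on $\CC$.

The first is the union of the balls $B(z,\rho_i)$ with $z$ irregular. If such a ball meets $X_1$, then
$\EE(z,16\rho_i,1/2)$ occurs. By Corollary~\ref{cor:dec}(a) and Proposition~\ref{prop:finite}, the mean
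contribution is at most
\[
 C_V\rho_i^{-d}\,\|\nu(X_{\rho_i}\cap B_{\rho_i})\|_4\,(C\eta)^{1/4}\le C_V\eta^{1/4}.
\]

The second is the set of points of $V$ within distance $8\rho_1$ of $V^c$. By dominated convergence, its
mean contribution is at most $\eta$ when $\eps$ is small.

The third is the union of the sets $P^{8\rho_i}\setminus P$, where $l<i$ and $P$ is a $\kappa$-patch of a
ball $B(z,s_l)$ with $z\in s_l\Z^3$. For $\tau\le1$, let
\[
 Y(\tau)=\nu\Bigl(X_2\cap\bigcup_P(P^\tau\setminus P)\Bigr),
\]
where $P$ runs over the $\kappa$-patches of $B_1$. These patches are compact and finite in number, and
$Y(\tau)\le\nu(X_2\cap B_2)$. Hence $\|Y(\tau)\|_2\to0$ as $\tau\to0$. By scaling and
Corollary~\ref{cor:dec}(a), the mean contribution of level $l$ is at most
$C_V\|Y(8\delta_l/(u\delta_i))\|_2$. Choose $\delta_j$ first, and then $\delta_{j-1},\dots,\delta_1$
successively, so small that these contributions sum to at most $\eta$ for each $i$.

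We can thus take $D_i$ independent of the choice of $\CC$, with $\Ee D_i\le C_V\eta^{1/4}$. Iterating
\eqref{eq:recursion} gives $R_j\le D$, where
\[
 D=\eta\,\nu(X_1\cap V)+\theta\sum_{i\le j}(1-\theta)^{j-i}D_i .
\]
The weights in the last sum add up to at most one, so $\Ee D\le C_V\eta^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P}]
By scaling, Lemma~\ref{lem:exhaust} holds with any positive lower bound on the diameter.

Take $\Phi_\eps=\PP^g$. Letting $\eta\to0$ in the lemma, we find that almost surely
$\PP^g(\CC\cap V)\ge b\,\nu(\CC\cap V)$ for every cluster, every rational $b<\beta$, and every finite
union $V$ of rational open boxes. Theorem~\ref{thm:H} and Proposition~\ref{prop:finite} show that
$\beta<\infty$. By regularity of finite measures, $\PP^g(\CC\cap\cdot)\ge\beta\,\nu(\CC\cap\cdot)$. By
\eqref{eq:upper}, $\PP^g(\CC)\le\beta\,\nu(\CC)$, so the two measures are equal.
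Proposition~\ref{prop:positive} gives $\beta>0$. This proves (i) with $c_{\mathrm P}=\beta$.

Now take $\Phi_\eps=v_\eps$. The set $U$ in the lemma satisfies $v_\eps(U)\le m_\eps(V)$, and $m_\eps(V)$
has bounded mean. Together with Theorem~\ref{thm:H}, this forces $\beta<\infty$. If $\beta$ were zero,
\eqref{eq:upper} would give $\max_{\CC\in\mathfrak C_R}v_\eps(\CC)\to0$ in probability for every $R$,
contradicting Lemma~\ref{lem:rich}(ii). Hence $0<\beta<\infty$.

By the lemma and \eqref{eq:upper}, every sequence $\eps\to0$ has a subsequence along which, almost surely,
\[
 \liminf\eps^{-\xi}|\CC^\eps\cap V|\ge\beta\,\nu(\CC\cap V),\qquad
 \limsup\eps^{-\xi}|\CC^\eps|\le\beta\,\nu(\CC),
\]
for every $\CC\in\mathfrak C_R$ and every finite union $V$ of rational open boxes. The first inequality
extends to all open $V$. By the portmanteau theorem, $\eps^{-\xi}\mathbf 1_{\CC^\eps}\,dy$ converges weakly
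to $\beta\,\nu(\CC\cap\cdot)$ along the subsequence. This proves (ii) with $c_{\mathrm M}=\beta$.
\end{proof}

\end{document}
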